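\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\Pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medbreak}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defn}{Definition}[section]

\begin{document}
\title{Almost Isotropy without Ball Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Sormani proved that an almost isotropic Riemannian manifold with a
ball packing bound is Gromov-Hausdorff close to a union of space forms,
and asked whether the packing bound is necessary. We show that locally
it is not, and we find the sharp rate: isotropy with error $\eps$ forces
the law of cosines of a space form with error $C(n)\eps$, however negative
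the curvature is. We show that globally it is necessary in every dimension
$n\ge3$. When the packing bound holds, we improve Gromov-Hausdorff
closeness to bi-Lipschitz closeness away from the strongly lensing regions.

\section{Introduction}

In a Friedmann universe each slice of constant time is a space form.
The usual argument for this choice is Schur's theorem: a space which looks
the same in all directions from each of its points has constant curvature.
Isotropy is only observed up to an error, so the argument needs a
stability theorem. Pointwise stability of the sectional curvature
fails, by examples of Gribkov and Currier \cite{Grib,Cur}. There are
integral versions due to Nikolaev \cite{Nik} and, for Ricci curvature, to
De Lellis and Topping \cite{DT}. Sormani \cite{Sor} proposed measuring the
error through distances between points on geodesics instead.

We use the following pointwise form of her condition. All manifolds
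are complete, connected and of dimension $n\ge2$.

\begin{defn}{\em
A point $p\in M$ is {\em $(\eps,R)$-isotropic} if there is a function
$F_p:[0,\pi]\times[0,R]^2\to\mathbb R$, nondecreasing in its first
variable, such that
\begin{equation}\label{iso}
|d(\exp_p(sv),\exp_p(tw))-F_p(\angle(v,w),s,t)|\le\eps
\end{equation}
and $d(p,\exp_p(tv))\ge t-\eps$ for all unit $v,w\in T_pM$ and
$s,t\in[0,R]$.}
\end{defn}

Let $M_K$ be the simply connected $n$ dimensional space form of curvature
$K$, and $B^K(r)$ a ball in it. There (\ref{iso}) holds with $\eps=0$ and
the function $F_K$ given by the law of cosines.

Sormani allows a set $W\subset M$ of strong gravitational lensing.
She calls $M$ {\em locally $(\eps,R)$-almost isotropic off $W$} if, at each
$p$ with $d(p,W)\ge\eps$, (\ref{iso}) holds for the geodesics that avoid $W$.
Her $F_p$ is strictly increasing in the angle, with $F_p(\pi,t,t)>t$ and
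$F_p(0,0,R)=R$. The set $W$ is {\em almost unseen} if, at each such $p$,
the directions of the geodesics of length $R$ that meet $W$ lie in balls of
radii less than $\eps$ whose triples are disjoint. Some geodesic of length
$R$ then avoids $W$, which gives $F_p(0,0,t)\ge t-2\eps$. Hence
\begin{equation}\label{translate}
p\textrm{ is $(3\eps,r)$-isotropic for every }r<\min\{R,d(p,W)\}.
\end{equation}
Finally, $M$ has the {\em $f$ ball packing property} if no ball of radius
$t$ contains more than $f(s,t)$ disjoint balls of radius $s$.

\medskip\noindent{\bf Sormani's Theorem} \cite[Theorem 1.2]{Sor}.
{\em Given $n,R,\bar R,D,\delta$ and $f$, there is an $\eps>0$ with the
following property. Let $M$ have the $f$ ball packing property and be
locally $(\eps,R)$-almost isotropic off an almost unseen set
$W\subset\bigcup B_{q_j}(\eps)$, where the $B_{q_j}(\bar R)$ are disjoint.
Then each $B_p(D)\subset M$ is within Gromov-Hausdorff distance $\delta$
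of a ball $B_y(D)$ in a length space $Y$. This space has a
$2\bar R$-separated subset $W_Y$ such that the closure of each component
of $Y\setminus W_Y$ is an $n$ dimensional space form with injectivity
radius greater than $R$. The functions $F_q$ are $\delta$-close to those
of the corresponding space forms.}
\medskip

Her proof is by compactness and gives no rate. She asks in
\cite[Section 2]{Sor} whether the packing hypothesis is necessary.
Without it there need be no convergent subsequences, as one sees from
$M_K$ with $K\to-\infty$. We know of no later work on this question.
Our main theorem removes the hypothesis locally and gives a linear rate.

\begin{theorem}\label{main}
There are $C,c>0$, depending only on $n$, with the following property.
If every point of $B_o(R)\subset M^n$ is $(\eps,R)$-isotropic, then there
is a $K\in(-\infty,200/R^2]$ such that, for all $p\in B_o(R)$,
\begin{align}
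|F_p(\theta,s,t)-F_K(\theta,s,t)|&\le C\eps
 &&\forall\,\theta\in[0,\pi],\ s,t\le R/1000,\label{main1}\\
d_{GH}(B_p(r),B^K(r))&\le C\eps&&\forall\,r\le R/1000.\label{main2}
\end{align}
Furthermore, let $\ell=\min\{R,|K|^{-1/2}\}$. If $\eps\le c\ell$, there is
a $(1+C\eps/\ell)$-bi-Lipschitz diffeomorphism from $B_o(c\ell)$ onto an
open subset of $M_K$.
\end{theorem}

The order $\eps$ in (\ref{main1}) is optimal, since $F_0+\eps$ is an
admissible function on Euclidean space. By (\ref{translate}), the theorem
applies in Sormani's setting to any $B_o(r)$ with $\eps\le r<R$ and
$d(o,W)>2r$. It needs neither the packing bound nor the confinement of $W$
to small separated balls. Cosmologically, it says that in a region free
of strong lensing the Friedmann distance formula is as accurate as the
isotropy is, up to a dimensional constant.

The last assertion of Theorem~\ref{main} rules out small handles. This
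strengthens the global conclusion too.

\begin{theorem}\label{smooth}
In Sormani's Theorem one can choose $\eps$ and $Y$ so that, in addition,
there is a smooth embedding
$\Phi:\{x\in B_y(D):d(x,W_Y)>\delta\}\to M$ which changes distances by
less than $\delta$ and satisfies
\[
(1-\delta)g_Y\le\Phi^*g_M\le(1+\delta)g_Y .
\]
If $W=\emptyset$ and $\operatorname{diam}M\le D/2$, then $\Phi$ is a
diffeomorphism from a closed space form onto $M$.
\end{theorem}

A smooth conclusion is drawn in \cite{Sor} only for Einstein manifolds
with bounds on the Ricci curvature and injectivity radius.

For large $D$ the packing hypothesis cannot be removed. This answers
Sormani's question in all dimensions $n\ge3$.

\begin{theorem}\label{counter}
For each $n\ge3$ there are $D,\delta>0$, numbers $\eps_i\to0$ and closed
manifolds $M_i^n$ of diameter less than $D/2$, locally $(\eps_i,2)$-almost
isotropic off the empty set, such that $d_{GH}(M_i,B_y(D))\ge\delta$ for
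every $Y$ as in Sormani's Theorem with $R=2$ and $\bar R=D$.
\end{theorem}

These results have three limitations. The estimate (\ref{main1})
reaches only a fixed fraction of the radius of a ball free of $W$, while
Sormani's qualitative estimate, under her additional hypotheses, covers
all $s,t<R$. Theorem~\ref{smooth} comes with no rate. We also leave the
global question open for $n=2$.

In Section~\ref{homog} we show that one function $F$ serves at all points.
Section~\ref{scale} defines a length $\rho$ which stands in for the
unknown radius of curvature. In Sections~\ref{sines} and~\ref{extend} we
derive the laws of sines and cosines at scales comparable to $\rho$.
Section~\ref{visib} shows that much larger triangles are thin. We then
determine $F$ at large scales, in Section~\ref{tree} when $\rho$ is
comparable to $\eps$ and in Section~\ref{small} when it is much larger.
This proves Theorem~\ref{main}, without any appeal to Sormani's Theorem.
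Sections~\ref{limits} and~\ref{packing} prove Theorems~\ref{smooth}
and~\ref{counter}.

\section{Almost Isotropy and Homogeneity}\label{homog}

In this section we prove that $F_p$ hardly depends on $p$, and collect
some elementary estimates.

We write $|xy|$ for distance. Geodesics have unit speed, and a
{\em segment} is a minimizing geodesic. A {\em hinge} $(\theta,s,t)$
consists of two geodesics, its {\em legs}, of lengths $s$ and $t$, leaving
a point at angle $\theta$. Its {\em third side} is any segment joining
their ends. Positive constants $C,c$ may change from line to line.
They, and the constants in $O(\cdot)$, depend only on $n$ and on
parameters which have been fixed. We often use the first variation
formula: if a Lipschitz curve $\gamma$ avoids $y$, then almost everywhere
$\frac{d}{d\tau}|y\gamma(\tau)|=-\langle\gamma'(\tau),e\rangle$, where $e$
is the direction of any segment from $\gamma(\tau)$ to $y$.

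A {\em correspondence} on $S^{n-1}$ is a subset of
$S^{n-1}\times S^{n-1}$ which projects onto both factors.

\begin{lemma}\label{sphere}
There are no correspondences $\mathcal R,\mathcal R'$ on $S^{n-1}$ and
numbers $0\le b<a\le\pi$ such that $\angle(v,w)\le a$ implies
$\angle(v',w')\le b$ for all $(v,v')\in\mathcal R$ and
$(w,w')\in\mathcal R'$.
\end{lemma}

\Pf Given such a quadruple $(\mathcal R,\mathcal R',a,b)$, we produce
another whose gap $a-b$ is at least $3/2$ times as large. Since the gap is
at most $\pi$, this is impossible. Let $(v_i,v_i')\in\mathcal R$ for
$i=1,2$.

Suppose $b<\pi/2$. If $\angle(v_1,v_2)\le2a$, then taking for $w$ a
midpoint of $v_1,v_2$ gives $\angle(v_1',v_2')\le2b<\pi$. Surjectivity
forces $a<\pi/2$, and $(\mathcal R,\mathcal R,2a,2b)$ is a new quadruple.

Suppose $b\ge\pi/2$, and put $b'=(a+3b)/4$. If
$\angle(v_1',v_2')\le2(\pi-b')$, take $w'$ antipodal to their midpoint.
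Then $\angle(v_i',w')>b$, so $\angle(v_i,w)>a$ and
$\angle(v_1,v_2)\le2(\pi-a)$. Thus
$(\mathcal R^{-1},\mathcal R^{-1},2(\pi-b'),2(\pi-a))$ is a new quadruple.
\qed

\begin{lemma}\label{match}
Let $p\in M^n$ and $p'\in M'^n$ be $(\eps,r)$-isotropic. Suppose a relation
$\sim$ between $M$ and $M'$ changes distances by $O(\eps)$, that
$p\sim p'$, and that every point of $\bar B_p(r)$ and $\bar B_{p'}(r)$ is
related to some point. Then $F_p=F_{p'}+O(\eps)$ for $s,t\le r$.
\end{lemma}

\Pf Let $\mathcal R_s$ consist of the $(v,v')$ for which $\exp_p(sv)$ and
$\exp_{p'}(sv')$ are within $C\eps$ of a related pair. For large $C$ this
is a correspondence, and
\[
F_p(\angle(v,w),s,t)=F_{p'}(\angle(v',w'),s,t)+O(\eps)
\quad\textrm{for }(v,v')\in\mathcal R_s,\ (w,w')\in\mathcal R_t .
\]
Suppose $F_{p'}(a,s,t)>F_p(a,s,t)+C'\eps$ with $C'$ large. Then $a>0$,
as both functions equal $|s-t|+O(\eps)$ at angle $0$. Since $F_{p'}$ is
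within $\eps$ of a continuous function, there is $b<a$ with
$F_{p'}(b,s,t)>F_{p'}(a,s,t)-3\eps$. By monotonicity, $\angle(v,w)\le a$
implies $\angle(v',w')\le b$, contrary to Lemma~\ref{sphere}. Now exchange
$p$ and $p'$.
\qed

Assume the hypothesis of Theorem~\ref{main}. As in \cite{Sor}, we compare
$o$ with $p\in B_o(R)$ by reflecting in a midpoint $m$. The relation
$\exp_m(u)\sim\exp_m(-u)$, $|u|\le R$, changes distances by at most
$2\eps$. So $F_p=F_o+O(\eps)$ for $s,t\le R/2$. After multiplying $\eps$ by
a constant, we may assume through Section~\ref{small} that
\begin{equation}\label{standing}
\textrm{every point of $B_o(R)$ is $(\eps,R/2)$-isotropic with the
function }F=F_o .
\end{equation}
Put $L=R/20$ and $H_s(\theta)=F(\theta,s,s)$. We may assume that $\eps/L$
is below any fixed constant, since otherwise the theorem holds with $K=0$.
All constructions will start at $o$, stay in $B_o(R)$ and involve lengths
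at most $5L=R/4$.

\begin{lemma}\label{basic}
For lengths at most $5L$ the following hold.

(a) $F(\theta,s,t)$ changes by at most $|s-s'|+|t-t'|+2\eps$ when the legs
become $s',t'$, and by at most $H_{\min\{s,t\}}(\eta)+3\eps$ when $\theta$
changes by $\eta$.

(b) $H_s(\eta)\ge\eta s/\pi-2\eps$. Hence
$|u-u'|\le C(d(\exp_xu,\exp_xu')+\eps)$.

(c) $F(\pi/2,s,t)\ge s-2\eps$. Along a geodesic, the distance to a point
$y$ exceeds the larger of its two end values by at most $3\eps$.
\end{lemma}

\Pf Part (a) is the triangle inequality. The points $\exp_o(\pm sv)$ are
at least $2s-\eps$ apart. Joining $v$ to $-v$ in at most $2\pi/\eta$ steps
of angle at most $\eta$ gives the first claim of (b). If $d$ is the third
side of a hinge $(\theta,s,t)$, then $|s-t|\le d+\eps$ and
$H_s(\theta)\le2d+2\eps$, which gives the second. Joining $\exp_o(\pm sv)$
through $\exp_o(tw)$, $w\perp v$, gives the first claim of (c). Finally, at
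an interior point of a geodesic, a segment to $y$ makes an angle of at least
$\pi/2$ with one of the two directions of the geodesic.
\qed

We also need an interval version of a theorem of Hyers \cite{Hy}.

\begin{lemma}\label{hyers}
Let $0\le2A\le B$ and $B>0$. Let $h$ be bounded on $[A,2B]$, with
$|h(x+y)-h(x)-h(y)|\le\delta$ for $x,y\in[A,B]$. Then
$|h(x)-\lambda x|\le13\delta$ on $[A,B]$ for some $\lambda$.
\end{lemma}

\Pf Put $U=B-A$ and $j(u)=h(A+u)-h(A)-\lambda u$, with $\lambda$ chosen so
that $j(U)=0$. Comparison with $h(2A+u+v)$ gives
$|j(u+v)-j(u)-j(v)|\le2\delta$ when $u+v\le U$. Let $S=\sup_{[0,U]}|j|$.
Taking $v=u$ gives $|j|\le S/2+\delta$ on $[0,U/2]$. Taking $v=U-u$ then
gives $|j|\le S/2+3\delta$ on $[U/2,U]$. So $S\le6\delta$, and the value
$j(A)$ shows that $|h(A)-\lambda A|\le7\delta$.
\qed

\section{The Curvature Scale}\label{scale}

In this section we find a scale below which angles and distances control
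each other. Let $\theta_0=\theta_0(n)$ be a small angle, to be chosen in
Lemma~\ref{subtend}, and define
\[
\rho=\sup\{r\le L:\ H_s(\theta_0)\le s/100+10^6\eps
\textrm{ for all }s\le r\}.
\]
Since $H_s\le2s+\eps$, we have $\rho\ge10^5\eps$.

The first lemma is a quantitative form of an argument used in
\cite[Section 7]{Sor} to prove strict monotonicity in the angle.

\begin{lemma}\label{gain}
Let $\sigma$ be the third side of a hinge $(\theta+\eta,s,t)$ at $p$,
running from the end $x$ of the first leg to the end $y$ of the second.
Suppose $\tau\le|xy|$ and $2\tau+2\eps<H_s(\eta)$. If along
$\sigma[0,\tau]$ the angles between $\sigma$ and the segments to $p$ lie
in $[\alpha,\pi-\alpha]$, then
\[
F(\theta+\eta,s,t)-F(\theta,s,t)\ge(1-\cos\alpha)\tau-5\eps .
\]
\end{lemma}

\Pf Let $z=\sigma(\tau)$. By first variation,
$||pz|-s|\le\tau\cos\alpha+\eps$. If a segment $pz$ makes angle $\phi$ with
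the first leg, then $H_s(\phi)\le2\tau+2\eps$, so $\phi<\eta$. Its angle
with the second leg therefore exceeds $\theta$, and
$|zy|\ge F(\theta,s,t)-\tau\cos\alpha-4\eps$. Now use $|xy|=\tau+|zy|$.
\qed

\begin{lemma}\label{lip}
For $s\le\rho$ we have $H_s(\eta)\le C(\eta s+\eps)$. Hence
$d(\exp_xu,\exp_xu')\le C(|u-u'|+\eps)$ for $|u|,|u'|\le\rho$.
\end{lemma}

\Pf We may assume that $s<\rho$, that $\eta$ and $\eps/s$ are small, and that
$H_s(\eta)>6\eps$. Then $H_u(\theta_0)\le s/90$ for $u\le s$. Consider a hinge
$(\alpha,a,b)$ with $\min\{a,b\}\le s$. By Lemma~\ref{basic}(a), its third
side is at most $|a-b|+s/80$ if $\alpha\le\theta_0$, and at least
$a+b-s/80$ if $\alpha\ge\pi-\theta_0$.

There is also an interval $J$ of length $\theta_0$ on which
$|H_s-s/2|\le s/50$. Take a hinge with both legs $s$ and angle in $J$, and
a point $z\in\sigma[0,s/10]$, in the notation of Lemma~\ref{gain}. Then
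$|pz|\in[0.89s,1.1s]$, $|zy|\in[0.35s,0.55s]$ and $|py|=s+O(\eps)$. So the
angle at $z$ lies in $[\theta_0,\pi-\theta_0]$.

Put $\tau=\min\{s/10,H_s(\eta)/3\}$. By Lemma~\ref{gain}, each step of
length $\eta$ in $J$ increases $H_s$ by at least $c\tau-5\eps$. Summing
over $\lfloor\theta_0/\eta\rfloor$ steps gives $\tau\le C(\eta s+\eps)$.
This is less than $s/10$, so $\tau=H_s(\eta)/3$.
\qed

From here through Section~\ref{extend} we rescale so that $\rho=100$, and
assume that $\eps$ is small in terms of the fixed parameters. A hinge
$(\theta,s,t)$ is {\em $\kappa$-fat} if $\theta\in[\kappa,\pi-\kappa]$ and
$s,t\in[\kappa,25-\kappa]$. We say {\em fat} when $\kappa$ is a positive
constant.

\begin{lemma}\label{fat}
Let $(\theta,s,t)$ be $\kappa$-fat. With constants depending on $\kappa$:

(a) its third side is at least $c$, and the other two angles of the
triangle lie in $[c,\pi-c]$;

(b) $|F(\theta',s,t)-F(\theta,s,t)|\ge c|\theta'-\theta|-C\eps$ for all
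$\theta'\in[0,\pi]$.

\noindent
In particular, a hinge whose legs and third side agree with those of a fat
hinge up to $O(\eps)$ has the same angle up to $O(\eps)$.
\end{lemma}

\Pf Let the ends be $x=\exp_p(sv)$ and $y=\exp_p(tw)$.
Lemma~\ref{basic}(b) gives $|xy|\ge c$. Suppose the angle at $x$ is within
$\alpha$ of $0$ or $\pi$. By Lemma~\ref{lip} at $x$, the point $y$ is
within $C(\alpha+\eps)$ of $\exp_p(uv)$ for some real $u$ with $|u|\le75$.
Then $t\sin\theta\le|tw-uv|\le C(\alpha+\eps)$, which proves (a).

For (b), monotonicity lets us assume that $\eta=|\theta'-\theta|$ is below
a small constant. We may also assume that $\eta/\eps$ is large. A hinge
close to ours stays $\kappa/4$-fat when one end moves a short way along the
third side, by Lemma~\ref{basic}(b). So by (a) and Lemma~\ref{basic}(b),
Lemma~\ref{gain} applies with $\alpha=c$ and $\tau=c\eta$.
\qed

\section{The Law of Sines}\label{sines}

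In this section we identify $F$ for short legs. We first obtain the law of
sines in Bolyai's form, in which each side is replaced by the circumference
of the circle with that radius. We do so by rotating a triangle about one
vertex.

Fix a plane in $T_pM$, with unit vectors $e_\phi$ at polar angle $\phi$.
Let $x$ be within $O(\eps)$ of $\exp_p(se_\phi)$, and let $e$ be the
direction of a segment from $x$ to $p$. Let $z$ be within $O(\eps)$ of
$\exp_p(te_{\phi+\theta})$, where $(\theta,s,t)$ is $\kappa$-fat and
$s,t\le5$. Write the direction of a segment from $x$ to $z$ as
$\cos\alpha_z\,e+\sin\alpha_z\,\nu_z$, with $\nu_z$ a unit vector
orthogonal to $e$ and $\alpha_z\in[c,\pi-c]$. Let $\nu=\nu_y$ for the
reference point $y=\exp_p(e_{\phi+\pi/4})$.

\begin{lemma}\label{plane}
For all such $z$ we have $\nu_z=\nu+O(\eps)$.
\end{lemma}

\Pf We first show that $\nu_z=\pm\nu+O(\eps)$, which is clear if $n=2$.
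Let $\omega$ be a unit vector orthogonal to $e$ and $\nu$. Define
$w_+,w_-,w_0$ as the points
$\exp_x(|xy|(\cos\alpha_y\,e+\sin\alpha_y\,\xi))$ with
$\xi=\omega,-\omega,-\nu$. Up to $O(\eps)$ they have the same distances from
$p$ and $x$ as $y$ has. By Lemmas~\ref{fat} and~\ref{lip}, they are within
$O(\eps)$ of points $\exp_p((e_\phi+m)/\sqrt2)$ with unit vectors
$m=m_+,m_-,m_0$ orthogonal to $e_\phi$. For $y$ itself this vector is
$m_y=e_{\phi+\pi/2}$.

Looking from $x$ and using Lemma~\ref{fat}, we find
\[
|w_+y|=|w_-y|+O(\eps),\qquad c\le|w_\pm y|\le|w_0y|-c .
\]
Looking from $p$, the inequalities and Lemma~\ref{lip} give
$|\langle m_\pm,m_y\rangle|\le1-c$. The equality and Lemma~\ref{fat} then
give $\langle m_+,m_y\rangle=\langle m_-,m_y\rangle+O(\eps)$. Up to
$O(\eps)$, the angles $w_\pm pz$ have cosines
$(\cos\theta+\sin\theta\langle m_\pm,m_y\rangle)/\sqrt2$, which are bounded
away from $\pm1$. So these angles agree up to $O(\eps)$, and
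$|w_+z|=|w_-z|+O(\eps)$. The angles $w_\pm xz$ have cosines
\[
\cos\alpha_y\cos\alpha_z\pm\sin\alpha_y\sin\alpha_z
\langle\omega,\nu_z\rangle .
\]
Monotonicity and Lemma~\ref{fat}(b), at the angle
$\arccos(\cos\alpha_y\cos\alpha_z)$ between them, give
$\langle\omega,\nu_z\rangle=O(\eps)$, as required.

By Lemmas~\ref{lip} and~\ref{basic}(b), a small change in $(\theta,t)$
makes a small change in $\nu_z$. So the sign is constant, and it is $+$
when $z=y$.
\qed

\begin{lemma}\label{lawsines}
There is a function $P$ on $(0,5]$ with $|P(s)|\le C_1(s+\eps)$, where
$C_1=C_1(n)$, such that the following holds for each fixed $\kappa$.
We have $P\ge c$ on $[\kappa,5]$. If a $\kappa$-fat hinge $(\theta,s,t)$
with $s,t\le5$ has angles $\alpha$ and $\beta$ at the ends of its first and
second legs, then
\[
P(s)\sin\alpha=P(t)\sin\beta+O(\eps).
\]
\end{lemma}

\Pf Join $\lceil s/\eps\rceil$ equally spaced points of the curve
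$\phi\mapsto\exp_p(se_\phi)$ by segments. By Lemma~\ref{lip} we get a closed
$C(s+\eps)$-Lipschitz curve $x_s(\phi)$ within $O(\eps)$ of it. Choose
$e$ and $\nu$ measurably along $x_s$ (arbitrarily where they are undefined),
and put
\[
P(s)=\int_0^{2\pi}\langle x_s',\nu\rangle\,d\phi,\qquad
I(\theta)=\int_0^{2\pi}|x_s(\phi-\theta)\,x_t(\phi)|\,d\phi .
\]
By first variation, $\int\langle x_s',e\rangle\,d\phi=0$. By
Lemma~\ref{fat}, the triangles $p\,x_s(\phi-\theta)\,x_t(\phi)$ all have
angle $\alpha+O(\eps)$ at their second vertex. First variation and
Lemma~\ref{plane} therefore give
\[
I'(\theta)=P(s)\sin\alpha+O(\eps)
\]
for almost every $\theta\in[\kappa,\pi-\kappa]$. We may instead write
$I(\theta)=\int|x_s(\phi)\,x_t(\phi+\theta)|\,d\phi$. This gives
$I'(\theta)=P_-(t)\sin\beta+O(\eps)$, where $P_-$ is defined like $P$ with
the opposite orientation. The resulting identity holds for every
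$\theta$, since changing $\theta$ by at most $\eps$ changes $\alpha$ and
$\beta$ by $O(\eps)$.

When $s=t$ we have $\alpha=\beta+O(\eps)$, so $P_-=P+O(\eps)$. In that case
$I=2\pi H_s+O(\eps)$, so $I(2\pi/3)-I(\pi/3)\ge c$ by Lemma~\ref{fat}(b).
Hence $P(s)\ge c$.
\qed

Let $\sn_K$ solve $u''+Ku=0$ with $u(0)=0$ and $u'(0)=1$. Put
$\cs_K=\sn_K'$ and $\md_K(r)=\int_0^r\sn_K$. The law of cosines reads
\begin{equation}\label{cosines}
\md_KF_K(\theta,s,t)=\md_Ks+\cs_Ks\,\md_Kt-\sn_Ks\,\sn_Kt\,\cos\theta .
\end{equation}

\begin{lemma}\label{equi}
There are $a_0\in[c,1/10]$ and $K$ with $|K|a_0^2\le10^{-3}$ such that
$F=F_K+O(\eps)$ for $|\theta-\pi/3|\le1/20$ and $s,t\in[0.97a_0,1.03a_0]$.
\end{lemma}

\Pf Consider a right triangle with legs $a,h\in[\kappa,1]$. Let $r_a$ be
its hypotenuse, and $\phi_a,\beta_a$ the angles opposite $a$ and $h$. These
are determined by $a,h$ up to $O(\eps)$. Lemma~\ref{lawsines} gives
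\begin{equation}\label{right}
P(r_a)\sin\phi_a=P(a)+O(\eps),\qquad P(r_a)\sin\beta_a=P(h)+O(\eps).
\end{equation}
Take two such triangles with a common leg $h$, whose other legs $a,b$ form
one geodesic. The angle $\phi$ between their hypotenuses is at most
$\phi_a+\phi_b$. The triangle inequality for three coplanar directions gives
\[
F(\min\{\phi_a+\phi_b,\pi\},r_a,r_b)\le a+b+O(\eps)
=F(\phi,r_a,r_b)+O(\eps).
\]
The large triangle is fat, so $\phi=\phi_a+\phi_b+O(\eps)$ by
Lemma~\ref{fat}. Its law of sines is
$P(a+b)\sin\beta_a=P(r_b)\sin\phi+O(\eps)$. Multiply by $P(r_a)/P(h)$ and
use (\ref{right}) to get
\begin{equation}\label{addition}
P(a+b)=P(a)Q(b)+Q(a)P(b)+O(\eps),
\end{equation}
where $Q(a)=P(r_a)\cos\phi_a/P(h)$. Taking $a=b$ shows that we may replace
$Q(a)$ by $P(2a)/(2P(a))$, which is positive and independent of $h$. Then
\begin{equation}\label{pyth}
P(r_a)^2=P(a)^2+Q(a)^2P(h)^2+O(\eps),\qquad
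\cot\phi_a=\frac{Q(a)P(h)}{P(a)}+O(\eps).
\end{equation}
The hypotenuse is symmetric in $a$ and $h$, since one triangle may be read
in both ways. Taking $h=1$ gives
\[
Q(a)^2+K'P(a)^2=1+O(\eps),\qquad K'=(1-Q(1)^2)/P(1)^2 .
\]
Here $|K'|$ is bounded independently of $\kappa$. Choose
$a_0\in[c,1/10]$ with $|K'|(10C_1a_0)^2\le1/100$, and now fix
$\kappa=a_0/10$.

On $[\kappa,8a_0]$ we may write $P=\sn_{K'}u$ and $Q=\cs_{K'}u+O(\eps)$
with $|K'|u^2$ small. By (\ref{addition}), $u(a+b)=u(a)+u(b)+O(\eps)$ for
$a,b\in[\kappa,4a_0]$. Lemma~\ref{hyers} gives $u(a)=\lambda a+O(\eps)$
there, with $c\le\lambda\le3C_1$. So, with $K=\lambda^2K'$,
\[
P=\lambda\sn_K+O(\eps),\qquad Q=\cs_K+O(\eps)\qquad
\textrm{on }[\kappa,4a_0].
\]
Now (\ref{pyth}) says that right triangles with legs in $[a_0/5,2a_0]$ have
the hypotenuse and angles they have in $M_K$, up to $O(\eps)$.

A model triangle with $(\theta,s,t)$ as in the statement is cut into two
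such right triangles by the altitude on its first leg. Building these two
in $M$ gives a hinge $(\theta+O(\eps),s,t+O(\eps))$ with third side
$F_K(\theta,s,t)+O(\eps)$. Apply Lemma~\ref{lip}.
\qed

To pass to all small triangles we use distance coordinates, as in
\cite{BGP}.

\begin{lemma}\label{chart}
Suppose that in some unit of length $|K|\le10^{-3}$, $\eps$ is small,
$L\ge10$, and

(i) $F=F_K+O(\eps)$ for $|\theta-\pi/3|\le1/20$ and $s,t\in[0.97,1.03]$;

(ii) $H_1(\theta')-H_1(\theta)\ge c(\theta'-\theta)-C\eps$ for
$\pi/3\le\theta<\theta'\le2\pi/3$.

\noindent
Then for some $r\ge c$ there is a $(1+O(\eps))$-bi-Lipschitz
diffeomorphism $\Psi$ from $B_o(r)$ onto an open subset of $M_K$ containing
$B_{\Psi(o)}(cr)$.
\end{lemma}

\Pf Take unit vectors $v_1,\dots,v_n$ at mutual angles $\pi/3$. Let
$y_j=\exp_o(v_j)$, and let $\bar o,\bar y_j$ be the same configuration in
$M_K$. The distances to the $\bar y_j$ form a chart $\bar u$ on a ball of
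definite radius about $\bar o$, with uniformly bounded distortion.

Let $r$ be a small constant and $x\in\bar B_o(2r)$. By
Lemma~\ref{basic}(b), the directions $e_j$ of all segments from $x$ to $y_j$
agree up to $O(\eps)$. Limits of segments are segments, so a fine enough
mollification $u_j$ of the distance to $y_j$ satisfies
$u_j(x)=|xy_j|+O(\eps)$ and $\nabla u_j=-e_j+O(\eps)$. Put
$\Psi=\bar u^{-1}\circ u$. By (i), the triangles $xy_jy_k$ and
$\Psi(x)\bar y_j\bar y_k$ have the same sides up to $O(\eps)$. By (i) and
monotonicity, their angles at $x$ and $\Psi(x)$ agree up to $O(\eps)$. So
the Gram matrices of the $\nabla u_j$ and of the $\nabla\bar u_j$ agree up
to $O(\eps)$, and $d\Psi$ is within $O(\eps)$ of a linear isometry.

Let $\sigma$ be a segment from $x$ to $x'$, both in $B_o(r)$, prolonged to
length $1$. Let $\alpha_j(\tau)$ be its angle with $e_j$ at $\sigma(\tau)$.
For some $j$ we have $|\alpha_j(0)-\pi/2|\ge c_1(n)>0$. For $\tau\le|xx'|$,
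\[
H_1(\alpha_j(\tau))=|y_j\sigma(1)|+O(r+\eps).
\]
If $r$ is small, (ii) and monotonicity keep $\alpha_j(\tau)$ on one side of
$\pi/2$, at distance at least $c_1/2$. Hence
$|u_j(x)-u_j(x')|\ge c|xx'|$. So $\Psi$ is injective and its image
contains $B_{\Psi(o)}(cr)$. Both $\Psi$ and $\Psi^{-1}$ change lengths by
factors $1+O(\eps)$, and on a smaller ball the same is true of distances.
\qed

Lemmas~\ref{equi} and~\ref{fat}(b) supply (i) and (ii) with $a_0$ as the
unit. Applying Lemma~\ref{match} to the relation $x\sim\Psi(x)$, we obtain
the following.

\begin{coro}\label{short}
There is $K$ with $|K|\rho^2\le C$ such that $F=F_K+O(\eps)$ for all
$\theta$ and all $s,t\le c\rho$.
\end{coro}

\section{Extending the Law of Cosines}\label{extend}

In this section we extend Corollary~\ref{short} to any fixed multiple of
$\rho$. Put
\[
E(s,t)=\sup_\theta|F(\theta,s,t)-F_K(\theta,s,t)| .
\]
Once a base point $x$ is chosen, we identify $T_xM$ with a tangent space
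$T_{\bar x}M_K$. For $z=\exp_xu$ we write $\bar z=\exp_{\bar x}u$.

\begin{lemma}\label{prolong}
Suppose a prolongation of a segment $zz'$ contains, beyond one end, a point
$y$ such that $|zy|$ and $|z'y|$ equal $|\bar z\bar y|$ and
$|\bar z'\bar y|$ up to $O(\eps)$. Suppose the same holds for a minimizing
prolongation of $\bar z\bar z'$. Then $|zz'|=|\bar z\bar z'|+O(\eps)$.
\end{lemma}

\Pf We have
$|zz'|\le\big||zy|-|z'y|\big|+\eps\le|\bar z\bar z'|+O(\eps)$, and
symmetrically.
\qed

In particular, prolonging by $2$ shows that an estimate $F=F_K+O(\eps)$
which holds whenever either side is at least $1$ holds for all hinges with
legs shorter by $2$.

The next lemma is used here and again in Section~\ref{small}. Let
$S\ge\Lambda\ge2b$, and consider a hinge $(\theta,S+\Lambda,\tau)$ at $x$
with $\tau\le b$. Let $y$ and $x'$ be the ends of its long and short legs,
and let $x_1$ be the point at parameter $\Lambda$ on the long leg.

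\begin{lemma}\label{step}
Suppose $E(s,t)=O(\eps)$ for $s,t\le2\Lambda$. If $z=\exp_xu$ with
$|u|\le2\Lambda$ and $|x_1z|\le b$, then
\[
|zx'|=|\bar z\bar x'|+O(\eps),\qquad
\big||yz|-|\bar y\bar z|\big|\le E(S,|x_1z|)+O(\eps).
\]
The constants may depend on $\Lambda$. They are uniform in $S$ if $K=-1$.
They are uniform for bounded $S$ and $K$ provided that
$K(S+\Lambda)^2\le4$.
\end{lemma}

\Pf The first claim is the hypothesis. Let $d=|x_1z|$ and
$\beta=\angle yx_1z$, and let $\bar d=d+O(\eps)$ and $\bar\beta$ be the model
quantities. Computing $|xz|$ from $x_1$ gives
$F_K(\pi-\beta,\Lambda,d)=F_K(\pi-\bar\beta,\Lambda,\bar d)+O(\eps)$. By
(\ref{cosines}), $\sn_Kd\cos\beta=\sn_K\bar d\cos\bar\beta+O(\eps)$. Using
(\ref{cosines}) again gives
$F_K(\beta,S,d)=F_K(\bar\beta,S,\bar d)+O(\eps)$, since both are at least
$S-b-O(\eps)$. For $K=-1$ this is uniform because $\cosh S/\sinh(S-b)$ is
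bounded.
\qed

\begin{theorem}\label{bounded}
Fix $N\ge1$. If $N\rho\le L$ and $\eps/\rho$ is small in terms of $N$, then
$K(3N\rho)^2\le4$ and $F=F_K+O(\eps)$ for $s,t\le N\rho$. The constants
depend only on $n$ and an upper bound for $N$.
\end{theorem}

\Pf Let $S_*=3N\rho$ if $K(3N\rho)^2\le4$, and $S_*=2/\sqrt K$ otherwise.
We first find $b\ge c$ with
\begin{equation}\label{thinhinge}
E(s,\tau)=O(\eps)\qquad\textrm{for }s\le S_*,\ \tau\le b .
\end{equation}
Choose a constant $\Lambda$ so small that Corollary~\ref{short} covers legs
up to $2\Lambda$ and $|K|\Lambda^2$ is small. It suffices to pass from
$(S,b)$ to $(S+\Lambda,b')$ for some constant $b'>0$, since only boundedly
many such steps are needed.

Let $\tau\le b'$ in the configuration above. The segment $\bar x'\bar y$
passes within $Cb'$ of $\bar x_1$. On a segment $x'y$ take $z$ with
$|yz|=|yx_1|$, so that $|xz|\le\Lambda+2b'$. By Lemma~\ref{basic}(c), the
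midpoint $m$ of a segment $x_1z$ has $|ym|\le|yx_1|+3\eps$. Hence
$|xm|\ge\Lambda-4\eps$. One of the angles $xmx_1$, $xmz$ is at least
$\pi/2$, so Corollary~\ref{short} gives
\[
\Lambda+2b'\ge|xm|+c|x_1z|^2-C\eps .
\]
Thus $|x_1z|^2\le C(b'+\eps)$. For small $b'$ both third sides therefore
pass within $b/2$ of $x_1$ and $\bar x_1$ respectively. Minimizing
$|yz|+|zx'|$ over $z$ in Lemma~\ref{step} gives
$|yx'|=|\bar y\bar x'|+O(\eps)$. This proves (\ref{thinhinge}).

If $S_*=2/\sqrt K$, then $F_K(\pi/2,S_*,b)\le S_*-c$ because $2>\pi/2$.
This contradicts (\ref{thinhinge}) and Lemma~\ref{basic}(c). So
$S_*=3N\rho$.

Now take a hinge with $s+t\le3N\rho$. Let $y$ be the end of the first leg
and $\gamma$ the second leg. Put $U(\tau)=\md_K|y\gamma(\tau)|$ and
$h=t/\lceil t/b\rceil$. By (\ref{thinhinge}) and (\ref{cosines}),
\[
U(\tau+h)+U(\tau-h)=2\cs_K(h)\,U(\tau)+2\md_K(h)+O(\eps).
\]
The model satisfies this recursion exactly, with the same values of $U(0)$
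and $U(h)$ up to $O(\eps)$. After boundedly many steps we get
$\md_KF=\md_KF_K+O(\eps)$. So $F=F_K+O(\eps)$ whenever either side is at
least $1$, and Lemma~\ref{prolong} completes the proof.
\qed

\section{Visibility}\label{visib}

From here through Section~\ref{small} we assume $\rho<L/N_0$, where
$N_0=N_0(n)\ge10^3$ is large. In this section $\eps/\rho$ is only assumed
to be at most $10^{-5}$. We prove a visibility property like that of
Eberlein and O'Neill \cite{EO}.

\begin{lemma}\label{subtend}
If $\theta_0(n)$ is small enough, then the ends of any curve of length at
most $100\rho$ in $\{y:\rho\le|xy|\le100\rho\}$ subtend an angle of at most
$1/10$ at $x$.
\end{lemma}

\Pf The constants in this proof do not depend on $\theta_0$. By the
definition of $\rho$ and Lemma~\ref{basic}(a), we have
$H_\rho(\theta_0)\ge\rho/100+\eps$. So $\bar B_o(\rho)$ contains at least
$c\theta_0^{1-n}$ points at mutual distances at least $\rho/100$.

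Put $\eta=\rho/2000$, and suppose $H_t(\phi)\le3\eta$ for some
$t\in[\rho,100\rho]$ and $\phi>0$. Let $\gamma$ be a geodesic from $o$.
Each $z\in\bar B_o(\rho)$ is at distance exactly $t$ from some point of
$\gamma[0,102\rho]$. So its distance from one of the boundedly many points
$\gamma(j\eta)$ is within $\eta$ of $t$. Choose a $\phi$-net of directions
$v$ at each $\gamma(j\eta)$. The balls of radius $5\eta$ about the points
$\exp_{\gamma(j\eta)}(tv)$ then cover $\bar B_o(\rho)$. There are at most
$C\phi^{1-n}$ of them, and each contains at most one of our separated
points. Hence $\phi\le C\theta_0$.

If $|xy|=t\in[\rho,100\rho]$ and $|yy'|\le\eta$, the angle $\phi$ between
geodesics from $x$ to $y$ and $y'$ has $H_t(\phi)\le2\eta+3\eps\le3\eta$.
Cutting the curve into pieces of length at most $\eta$ bounds the angle it
subtends by $C\theta_0$.
\qed

\begin{theorem}\label{visible}
The third side of a hinge at $x$ with angle at least $\pi/2$ and legs at
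most $L$ meets $\bar B_x(\rho)$. In particular
\begin{equation}\label{wide}
F(\theta,s,t)\ge s+t-3\rho\qquad\textrm{for }\theta\ge\pi/2,\ s,t\le L .
\end{equation}
\end{theorem}

\Pf Let $\sigma$ be the third side, running from $z$ to $y$. We first treat
the case $|xz|\le10\rho$, allowing any angle at least $1$ and $|xy|\le2L$.
Suppose $\sigma$ misses $\bar B_x(\rho)$. If $|xy|\le40\rho$, this
contradicts Lemma~\ref{subtend}. Otherwise let $x_1$ be the point at
parameter $20\rho$ on the leg $xy$, and take $z_1\in\sigma$ with
$|yz_1|=|yx_1|$. Then $|zz_1|\le30\rho$ and $|z_1x_1|\le60\rho$. By
Lemma~\ref{basic}(c), a segment $z_1x_1$ stays within $|yx_1|+3\eps$ of $y$,
so it misses $\bar B_x(\rho)$. The path from $z$ through $z_1$ to $x_1$
then contradicts Lemma~\ref{subtend}.

If $|xz|>10\rho$, cut the leg $xz$ at $x=x_0,\dots,x_m=z$ into pieces with
lengths in $[4\rho,8\rho]$. We claim that at each $x_j$ the direction to
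$y$ makes an angle of at least $\pi/2$ with the forward direction. This is
true at $x_0$. If it is true at $x_{j-1}$, then by the first case any segment
$x_jy$ passes within $\rho$ of $x_{j-1}$. By Lemma~\ref{subtend}, its
direction is within $1/10$ of the backward direction. This proves the claim.

Now suppose $\sigma$ contains a point $w$ within $\rho$ of $x_j$, as it does
for $j=m$. Then $|x_{j-1}w|\le9\rho$ and
$\angle wx_{j-1}y\ge\pi/2-1/10>1$. By the first case, the part of $\sigma$
from $w$ to $y$ passes within $\rho$ of $x_{j-1}$. Descend to $j=0$.
\qed

\section{Treelike Spaces}\label{tree}

In this section $\rho$ is comparable to $\eps$, so there is no scale at
which $M$ need look Euclidean. We read off the curvature from the time it
takes two geodesics to separate.

\begin{theorem}\label{treethm}
Fix $c_*>0$. If $\eps\ge c_*\rho$, there is $K<0$ such that $F=F_K+O(\eps)$
for $s,t\le L/20$.
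\end{theorem}

\Pf Let $\gamma:[0,L]\to M$ be a geodesic, and $\gamma(t_0)$ a point on it
nearest to $y$, at distance $h\le L$. The angles $y\,\gamma(t_0)\,\gamma(t)$
are at least $\pi/2$. So by (\ref{wide}),
\[
|y\gamma(t)|=h+|t-t_0|+O(\eps)
=\max\{|y\gamma(0)|-t,\ |y\gamma(L)|-L+t\}+O(\eps).
\]
Put $T(\theta)=L-H_L(\theta)/2$. Applying this along each leg of a hinge in
turn, we get
\begin{equation}\label{tripod}
F(\theta,s,t)=s+t-2\min\{s,t,T(\theta)\}+O(\eps)\qquad(s,t\le L).
\end{equation}
In terms of the Gromov product $(x|y)_p=(|px|+|py|-|xy|)/2$, this says that
$(x|y)_p=\min\{|px|,|py|,T(\angle xpy)\}+O(\eps)$.

The function $T$ is nonincreasing. It is $O(\eps)$ on $[\pi/2,\pi]$ and
$L+O(\eps)$ near $0$. The inequality $H_L(2\theta)\le2F(\theta,L,u)+3\eps$
with $u=T(\theta)+O(\eps)$ gives
\begin{equation}\label{ultra}
T(2\theta)=T(\theta)+O(\eps).
\end{equation}
We claim that if $\theta\le1$, $N\in\mathbb N$ and
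$T(\theta),T(1/N)\le L/10$, then
\begin{equation}\label{Tadd}
T(\theta/N)=T(\theta)+T(1/N)+O(\eps).
\end{equation}
Fix a geodesic $\gamma$ from $p$ and a large constant $C_2$.

For the upper bound, take coplanar geodesics of length $L/2$ from $p$, at
angles $j\theta/N$ from $\gamma$, with ends $x_0,\dots,x_N$. Let
$q=\gamma(s)$ with $s=T(\theta)+C_2\eps$. Then
$(p|x_N)_q=|pq|-(q|x_N)_p\ge(C_2-C)\eps$. For large $C_2$ this forces
$\angle pqx_N<\pi/2$, so $\angle x_0qx_N>\pi/2$. Thus
$\angle x_jqx_{j+1}\ge1/N$ for some $j$, and
\[
(x_j|x_{j+1})_p\le s+(x_j|x_{j+1})_q\le T(\theta)+T(1/N)+O(\eps).
\]
The upper bound follows from (\ref{tripod}).

The lower bound follows from monotonicity if $T(\theta)\le C_2\eps$.
Otherwise let $q=\gamma(s)$ with $s=T(\theta)-C_2\eps$. Take coplanar
geodesics of length $L/2$ from $q$, at angles $j/N$ from $\gamma'(s)$, with
ends $x_0,\dots,x_N$. By (\ref{wide}), $|px_j|=s+L/2+O(\eps)$, so
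$(x_j|x_k)_p=s+(x_j|x_k)_q+O(\eps)$. As $T(1)=O(\eps)$, we get
$T(\angle x_0px_N)<T(\theta)$ for large $C_2$. So $\angle x_0px_N>\theta$,
and $\angle x_jpx_{j+1}\ge\theta/N$ for some $j$. Hence
$T(\theta/N)\ge s+T(1/N)-O(\eps)$, which proves (\ref{Tadd}).

Put $h(u)=T(e^{-u})$. By (\ref{ultra}) there is $U\ge1$ with
$h(U)\in[L/20,L/10]$. By (\ref{ultra}) and (\ref{Tadd}), Lemma~\ref{hyers}
applies on $[0,U]$ and gives $h(u)=au+O(\eps)$, with $0<a\le C\eps$. Take
$K=-1/a^2$. The law of cosines can be written as
\[
\sinh^2\frac{F_K}{2a}=\sinh^2\frac{s-t}{2a}
+\sinh\frac sa\,\sinh\frac ta\,\sin^2\frac\theta2 ,
\]
and so
\begin{equation}\label{modeltree}
F_K(\theta,s,t)=s+t-2\min\{s,t,a\log(1/\theta)\}+O(a).
\end{equation}
Compare this with (\ref{tripod}). For $\theta\ge e^{-U}$ we have
$T(\theta)=a\log(1/\theta)+O(\eps)$. For smaller $\theta$, both $T(\theta)$
and $a\log(1/\theta)$ are at least $L/20-O(\eps)$.
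\qed

\section{Small Angles in Negative Curvature}\label{small}

In this section we treat the remaining case, $\eps<c_*\rho$ with $c_*$
small. The difficulty is to keep errors from accumulating along legs much
longer than $\rho$.

Theorem~\ref{bounded} and (\ref{wide}) give $F_K(\pi/2,s,s)\ge1.9s$ at
$s=100\rho$. Hence $K\le-c/\rho^2$. We rescale so that $K=-1$, and write
$\bar F=F_{-1}$. Then $c\le\rho\le C$. By choosing $N_0$ and then $c_*$, we
may take $L$ as large and $\eps$ as small as we need.

\begin{lemma}\label{longshort}
Let $b=2\rho+1$ and $s,t\le L$. Then $F(\theta,s,t)=\bar F(\theta,s,t)+O(\eps)$
if $t\le b$ or if $\theta\ge\pi/2$.
\end{lemma}

\Pf Let $\Lambda$ be a large constant. In this proof $C$ is independent of
$\Lambda$, while $C_\Lambda$ may depend on it. By Theorem~\ref{bounded},
$E(s,t)\le C_\Lambda\eps$ for $s,t\le3\Lambda$. Let
$\Lambda\le S\le L-\Lambda$. Let $E_*$ be the supremum of $E(s,\tau)$ over
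$s\le S+1$ and $\tau\le b$, and suppose it is small. We first show that
\begin{equation}\label{errlip}
E(S,\tau)\le C\tau E_*+C\eps\qquad\textrm{for }\tau\le1/2 .
\end{equation}
Let $r(\tau)$ be the third side of a hinge $(\theta,S,\tau)$ as the short leg
grows, and $\bar r(\tau)$ its model value. They differ by at most
$E_*+\eps$ on $[0,1]$. By first variation $r'=-\cos\alpha$, where $\alpha$
is the angle of a hinge with legs $r(\tau)$ and $1/2$ and third side
$r(\tau+1/2)$. By (\ref{cosines}), the cosine of a model angle is a uniformly
Lipschitz function of such side lengths. So $|r'-\bar r'|\le C(E_*+\eps)$,
and (\ref{errlip}) follows by integration.

Now take the configuration of Lemma~\ref{step}. The point $\bar z_0$ of the
segment $\bar x'\bar y$ at distance $S$ from $\bar y$ is within
$Ce^{-\Lambda}$ of $\bar x_1$. By Lemma~\ref{step} and (\ref{errlip}),
\begin{equation}\label{upper}
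|yx'|\le|\bar y\bar x'|+Ce^{-\Lambda}E_*+C_\Lambda\eps .
\end{equation}
By Lemma~\ref{basic}(b), $\angle xx_1x'\le C/\Lambda\le\pi/2$. By
Theorem~\ref{visible}, a segment $x'y$ therefore passes within $\rho$ of
$x_1$. Its point $z$ with $|yz|=|yx_1|$ has $|x_1z|\le2\rho$. Put
$\mu=E_*+C_\Lambda\eps$. Lemma~\ref{step} and (\ref{upper}) give
\[
|\bar y\bar z|+|\bar z\bar x'|\le|\bar y\bar x'|+C\mu,\qquad
\big||\bar y\bar z|-S\big|\le C\mu .
\]
In hyperbolic space these inequalities force $|\bar z\bar z_0|\le C\sqrt\mu$.
So $|x_1z|\le C(e^{-\Lambda}+\sqrt\mu)$. Applying Lemma~\ref{step} and
(\ref{errlip}) at $z$ bounds $|yx'|$ from below. Together with
(\ref{upper}), this gives
\[
E(S+\Lambda,\tau)\le C(e^{-\Lambda}+\sqrt\mu)E_*+C_\Lambda\eps
\qquad(\tau\le b).
\]
Fix $\Lambda$ with $Ce^{-\Lambda}\le1/4$. If $\eps$ is small, the bound
$E\le2C_\Lambda\eps$ passes from long legs at most $S+1$ to the long leg
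$S+\Lambda$. By induction it holds up to $L$.

If $\theta\ge\pi/2$, the third side passes within $b$ of the vertex, both in
$M$ and in the model. Its length is thus the minimum of $|xz|+|zy|$ over
points $z$ within $b$ of the vertex, where $x$ and $y$ are the ends. The
first case applies to both terms.
\qed

We next show that a hinge with any angle behaves like a model hinge, possibly
with a different angle. Differentiating the law of cosines gives
\begin{equation}\label{logder}
\frac{\partial\bar F(\phi,s,t)}{\partial\log\phi}
=\phi\cot\frac\phi2\cdot\frac{\cosh\bar F-\cosh(s-t)}{\sinh\bar F}.
\end{equation}
We use the law of cosines to define $\bar F$ for all $\phi\le4$. The
derivative (\ref{logder}) is bounded there. It is at least $c$ when
$\phi\le3$ and $\bar F-|s-t|$ is bounded below by a positive constant. In
that range an error $O(\eps)$ in the third side is equivalent to a factor
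$e^{O(\eps)}$ in the angle.

Define the nondecreasing function $\psi:[0,\pi]\to[0,\pi]$ by requiring
$\bar F(\psi(\theta),L,L)$ to be the point of $[0,2L]$ nearest to
$H_L(\theta)$.

\begin{lemma}\label{psi}
For $s,t\le L$ we have
$\cosh F(\theta,s,t)=e^{O(\eps)}\cosh\bar F(\psi(\theta),s,t)$. Thus
$F(\theta,s,t)=\bar F(\psi(\theta),s,t)+O(\eps)$ if either side is at least
$1$.
\end{lemma}

\Pf Let $y$ be within $L$ of a geodesic $\gamma:[0,L]\to M$. Apply
Lemma~\ref{longshort} at a point of $\gamma$ nearest to $y$. It shows that
$|y\gamma(t)|$ is within $O(\eps)$ of the distance from a fixed point of the
model to a point moving along a model geodesic. Hence
\[
\cosh|y\gamma(t)|=e^{O(\eps)}\,
\frac{\sinh(L-t)\cosh|y\gamma(0)|+\sinh t\,\cosh|y\gamma(L)|}{\sinh L}.
\]
This identity is exact in the model, and its coefficients are nonnegative.
Apply it along each leg of a hinge $(\theta,L,L)$ in turn.
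\qed

\begin{lemma}\label{linear}
If $e^{-L/3}\le\theta\le\theta'\le2\theta\le2$, then
\[
\psi(\theta')/\theta'=e^{O(\eps)}\psi(\theta)/\theta,\qquad
\psi(\theta)=\theta+O(\eps).
\]
\end{lemma}

\Pf For $\theta_1+\theta_2\le\pi$ we claim that
\begin{equation}\label{minformula}
H_L(\theta_1+\theta_2)=\inf_{0\le u\le L}
\big(F(\theta_1,L,u)+F(\theta_2,u,L)\big)+O(\eps).
\end{equation}
The inequality $\le$ comes from three coplanar directions. Conversely, take
a hinge with legs $L$ in directions $v_1,v_2$ at angle $\theta_1+\theta_2$.
By Lemma~\ref{basic}(c), each point of its third side has the form
$\exp_p(u\xi)$ with $|\xi|=1$ and $0\le u\le L+3\eps$. Let $A_i$ be the set
of points which have such a representation with $\angle(v_i,\xi)\ge\theta_i$.
These two sets are closed and nonempty, and they cover the third side. A
point of $A_1\cap A_2$ gives the inequality $\ge$.

The model satisfies (\ref{minformula}) exactly, with the sum of the angles
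truncated at $\pi$. Also $\psi(2)=2+O(\eps)$ by Lemma~\ref{longshort}. If
$\phi\ge e^{-L/2}$, then $\bar F(\phi,L,u)\ge1$ for all $u$. So
Lemma~\ref{psi} and (\ref{logder}) give
\begin{equation}\label{psiadd}
\psi(\theta_1+\theta_2)=e^{O(\eps)}(\psi(\theta_1)+\psi(\theta_2))
\qquad\textrm{if }\theta_i\le1,\ \psi(\theta_i)\ge e^{-L/2}.
\end{equation}
In the same way, $\psi(\theta)<e^{-L/2}$ implies
$\psi(2\theta)\le3e^{-L/2}$. Starting from the angle $2$ and halving, we find
inductively that $\psi(2^{-j})=2^{-j}e^{O((j+1)\eps)}$ as long as
$2^{-j}\ge e^{-L/3}/2$. So (\ref{psiadd}) holds for all
$\theta_i\in[e^{-L/3},1]$.

For $\theta\le1/2$, Lemma~\ref{hyers} on $[\theta,2\theta]$ with
$\delta=O(\eps\psi(\theta))$ gives the first assertion. For larger $\theta$,
halve both angles first. It follows that
$\psi(\theta)=\theta e^{O(\eps(1+|\log\theta|))}$, which gives the second.
\qed

\begin{lemma}\label{mult}
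For $\theta,\theta'\in[e^{-L/8},1]$ we have
$\psi(\theta\theta')=e^{O(\eps)}\psi(\theta)\psi(\theta')$.
\end{lemma}

The proof refines that of (\ref{Tadd}). We view one chain of distant points
from two base points.

\medskip
\Pf By Lemma~\ref{linear} we may assume that $\theta$ and $\theta'$ are small
and that $\theta'=1/N$ with $N\in\mathbb N$. Put $t=L/2$. In the model, take
$\bar p,\bar q$ at distance $s\ge1$. In a half plane bounded by the line
through them, let $\bar x(\beta)$ be the point at distance $t$ from $\bar q$
with $\angle\bar p\bar q\bar x=\pi-\beta$. Put
$r(\beta)=|\bar p\bar x(\beta)|$ and $G(\beta)=\angle\bar q\bar p\bar x(\beta)$.
Then
\[
\tan G(\beta)=\frac{\sin\beta}{\sinh s\coth t+\cosh s\cos\beta}.
\]
On $[0,\pi/2]$ this gives $ce^{-s}\le G'\le Ce^{-s}$ and $|G''|\le Ce^{-s}$.
By (\ref{logder}), $|r'|\le C$ there, and $r'\le-c$ on $[1/4,\pi/2]$. Choose
$s$ so that $G(1/2)=\psi(\theta)$. Then $s\le L/7$.

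In $M$, let $q=\gamma(s)$ for a geodesic $\gamma$ from $p$. Consider a point
$x=\exp_q(tu)$ with $|u|=1$. Let $\beta=\angle(u,\gamma'(s))$ and
$\Theta=\angle qpx$. By Lemma~\ref{longshort}, $|px|=r(\beta)+O(\eps)$ if
$\beta\le\pi/2$. By monotonicity, $|px|\le r(\pi/2)+O(\eps)$ otherwise. We
claim that
\begin{equation}\label{locate}
\Theta\le\theta\ \Rightarrow\ \beta\le\tfrac12+O(\eps),\qquad\qquad
\Theta=\theta\ \Rightarrow\ \beta=\tfrac12+O(\eps).
\end{equation}
Indeed, write $\psi(\Theta)=G(\bar\beta)$ with $\bar\beta\le1/2$, and with
equality if $\Theta=\theta$. The function $a\mapsto\bar F(\psi(\Theta),s,a)$
is convex and has value $s$ at $0$. It has value $t$ at
$r(\bar\beta)\le s+t$, so its slope there is at least $1/2$. By
Lemma~\ref{psi}, it has value $t+O(\eps)$ at $|px|$. Hence
$|px|=r(\bar\beta)+O(\eps)$, and (\ref{locate}) follows.

Next take two such points $x,x'$ with $\beta<\beta'\le1$ and
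$\Delta=\beta'-\beta\ge c/N$. Their angle at $q$ is at least $\Delta$. So by
Lemma~\ref{psi},
\[
|xx'|\ge|\bar x(\beta)\,\bar x(\beta+\psi(\Delta))|-O(\eps).
\]
The right side is large, and equality holds up to $O(\eps)$ if the two
directions at $q$ lie in one half plane bounded by the line of $\gamma'(s)$.
Since $\psi(\Delta)=\Delta+O(\eps)$, the distances from $p$ to $x,x'$ agree
up to $O(\eps)$ with those from $\bar p$ to these two model points.
Lemma~\ref{psi} and (\ref{logder}) now give
\begin{equation}\label{transfer}
\psi(\angle xpx')\ge e^{O(\eps)}\big(G(\beta+\psi(\Delta))-G(\beta)\big)
=e^{O(\eps)}\frac{\psi(\Delta)}{\Delta}\big(G(\beta')-G(\beta)\big),
\end{equation}
again with equality in the coplanar case. The last step uses $|G''|\le CG'$.

For the upper bound, take $x_0,\dots,x_N$ coplanar at $q$, with
$\beta_N=1/2+C\eps$ and $G(\beta_j)=jG(\beta_N)/N$. The increments $\Delta$
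are comparable to $1/N$, so $\psi(\Delta)/\Delta=e^{O(\eps)}N\psi(1/N)$. For
large $C$, (\ref{locate}) gives $\angle x_0px_N>\theta$. So
$\angle x_jpx_{j+1}\ge\theta/N$ for some $j$, and the equality case of
(\ref{transfer}) gives
\begin{equation}\label{multup}
\psi(\theta/N)\le e^{O(\eps)}\psi(1/N)\psi(\theta).
\end{equation}

For the lower bound, take coplanar geodesics from $p$ at angles $j\theta/N$
from $\gamma$. Let $x_0=\gamma(s+t)$. For $1\le j\le N$, let $x_j$ be the
first point on the $j$th geodesic at distance $t$ from $q$. By
(\ref{locate}), all $\beta_j\le1$ and $G(\beta_N)=e^{O(\eps)}\psi(\theta)$.
For some $j$ we have $G(\beta_{j+1})-G(\beta_j)\ge G(\beta_N)/N$, and then
$\Delta\ge c/N$. The right side of (\ref{transfer}) is at least
$c\psi(\Delta)\psi(\theta)$. So (\ref{multup}) and Lemma~\ref{linear} force
$\Delta\le C/N$. Now (\ref{transfer}) gives the reverse of (\ref{multup}).
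\qed

By Lemmas~\ref{mult} and~\ref{hyers}, applied to $-\log\psi(e^{-u})$, there
is a number $a$ such that
\begin{equation}\label{power}
\psi(\theta)=e^{O(\eps)}\theta^a\qquad
\textrm{for }\theta_*:=e^{-L/8}\le\theta\le1 .
\end{equation}
Lemma~\ref{linear} shows that $a=1+O(\eps)$, and extends (\ref{power}) to
$\theta\le2$. The exponent can be absorbed by a change of curvature.

\begin{lemma}\label{change}
For $|a-1|\le1/10$, $\theta\in(0,\pi]$ and all $s,t>0$,
\[
\cosh\bar F(\theta^a,s,t)=e^{O(|a-1|)}\cosh F_{-1/a^2}(\theta,s,t).
\]
\end{lemma}

\Pf For $X=(T,s,t)$ with $\phi=e^{-T}\le4$, put
\[
Z(X)=2\cosh\bar F(\phi,s,t)=e^{s-t}+e^{t-s}+m\,e^{s+t-2T},
\]
where $m=(1-e^{-2s})(1-e^{-2t})\phi^{-2}\sin^2(\phi/2)$. Let $p_1,p_2,p_3$ be
the three terms divided by $Z$, and let
$\mathcal E=T\partial_T+s\partial_s+t\partial_t$. The derivative of
$\lambda\log Z(X/\lambda)$ in $\lambda$ is the value at $X/\lambda$ of
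\[
\log Z-\mathcal E\log Z=-\sum p_i\log p_i+p_3(\log m-\mathcal E\log m).
\]
The sum and $\mathcal E\log m$ are bounded. So is $p_3\log m$, because
$c\le m\le1$ if $s,t\ge1$, and $p_3\le Cm$ otherwise. Take $T=-a\log\theta$
and let $\lambda$ run from $1$ to $a$. We get
\[
\log(2\cosh\bar F(\theta^a,s,t))
=a\log\big(2\cosh(F_{-1/a^2}(\theta,s,t)/a)\big)+O(|a-1|).
\]
The same computation with two terms shows that
$a\log(2\cosh(x/a))=\log(2\cosh x)+O(|a-1|)$, uniformly in $x$.
\qed

\begin{theorem}\label{hypthm}
With $K'=-1/a^2$, we have $F=F_{K'}+O(\eps)$ for $s,t\le L/50$.
\end{theorem}

\Pf By (\ref{power}), (\ref{logder}) and Lemmas~\ref{longshort}, \ref{psi}
and~\ref{change}, the estimate holds when $s,t\le L$, $\theta\ge\theta_*$
and either side is at least $1$. We remove the last two restrictions using
Lemma~\ref{prolong}, with $M_{K'}$ as the model.

Let $z,z'$ be the ends of a hinge at $p$ with legs at most $L/20$ and angle
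less than $\theta_*$. Prolong a segment $zz'$ by $L/5$ at both ends, to
points $y_\pm$. Then $(y_+|y_-)_p\le L/20+\eps$ and
$|py_\pm|\ge3L/20-\eps$. If $\angle y_+py_-\le4\theta_*$, then
monotonicity, the case already proved and (\ref{modeltree}) would give
$(y_+|y_-)_p\ge aL/8-C$, which is false. So one of $y_\pm$ makes an angle of
at least $2\theta_*$ with $z$, and hence at least $\theta_*$ with $z'$. The
same argument works in the model. Lemma~\ref{prolong} thus gives the
estimate for these hinges. A second application removes the restriction on
the third side for legs at most $L/20-2$.
\qed

\noindent{\bf Proof of Theorem~\ref{main}:}
The constants $\theta_0$, $N_0$ and $c_*$ were chosen in that order, and
depend only on $n$. We may assume that $\eps/L$ is small in terms of them.
If $\rho\ge L/N_0$, apply Theorem~\ref{bounded} with $N=L/\rho$, which also
gives $K\le4/(9L^2)\le200/R^2$. Otherwise apply Theorem~\ref{treethm} or
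Theorem~\ref{hypthm}. Since $L/50=R/1000$ and $F_p=F+O(\eps)$, this proves
(\ref{main1}). Matching points with the same normal coordinates gives
(\ref{main2}). Finally, (\ref{main1}) gives both hypotheses of
Lemma~\ref{chart} with $\ell/2000$ as the unit of length.
\qed

\section{Smooth Limits}\label{limits}

In this section we patch together the charts of Lemma~\ref{chart} and prove
Theorem~\ref{smooth}. The patching is standard in convergence theory and
goes back to Cheeger \cite{Ch}.

\begin{theorem}\label{seq}
Let $\eps_i\to0$, and let $(M_i^n,p_i)$ converge to a proper space $(Y,y)$
in the pointed Gromov-Hausdorff sense. Let $U\subset Y$ be open. Suppose that
for each $x\in U$ there are $r_x>0$ and $x_i\to x$ such that all points of
$B_{x_i}(r_x)$ are $(\eps_i,r_x)$-isotropic for large $i$.

Then $U$ is a Riemannian $n$-manifold of locally constant curvature. Each
open $V$ with compact closure in $U$ has smooth embeddings $\Phi_i:V\to M_i$,
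for large $i$, which converge uniformly to the inclusion and satisfy
$\Phi_i^*g_{M_i}\to g_Y$ uniformly.
\end{theorem}

\Pf Theorem~\ref{main} at $x_i$ gives curvatures $K_i$ which are bounded
above. They are bounded below by (\ref{main2}), since $Y$ is proper while the
packing numbers of $B^K(r)$ are unbounded as $K\to-\infty$. If $K$ is any
limit of the $K_i$, then a ball about $x$ is isometric to a ball in $M_K$.
This proves the first assertion, and shows that $K_i\to K$.

By (\ref{main1}) and (\ref{cosines}), the angles of small triangles near
$x_i$ converge whenever their vertices converge to distinct points. Cover a
neighborhood of $\bar V$ by finitely many small balls with distance
coordinates $\bar u$ as in Lemma~\ref{chart}, using one small unit of
length for all of them. Approximate their reference points by points of
$M_i$. The proof of that lemma gives smooth $(1+o(1))$-bi-Lipschitz maps
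$\Psi_{i,k}$ from balls of fixed radius in $M_i$ into $U$, converging
uniformly to the identity.

On an overlap, the Gram matrix of all $2n$ coordinate gradients converges to
the corresponding matrix in $Y$. Hence
$\Psi_{i,k}\circ\Psi_{i,l}^{-1}\to\mathrm{id}$ in $C^1$. Embed $U$ in a
Euclidean space, and let $\Pi$ be a smooth retraction of a tubular
neighborhood onto it. Take a partition of unity $\chi_k$ subordinate to the
cover, and define
\[
\Xi_i=\Pi\left(\frac{\sum_k(\chi_k\circ\Psi_{i,k})\,\Psi_{i,k}}
{\sum_k\chi_k\circ\Psi_{i,k}}\right).
\]
Then $\Xi_i\circ\Psi_{i,l}^{-1}\to\mathrm{id}$ in $C^1$ near $\bar V$ for each
$l$. So for large $i$ the map $\Xi_i$ is injective on balls of a fixed
radius, and its image contains $V$. It changes distances by $o(1)$, so it is
injective. Let $\Phi_i$ be its inverse on $V$.
\qed

\noindent{\bf Proof of Theorem~\ref{smooth}:}
Otherwise there are counterexamples $(M_i,p_i,W_i)$ with $\eps_i\to0$. By the
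sequential form of Sormani's Theorem \cite[Theorem 2.1]{Sor}, a subsequence
converges to a proper space $Y$ for which her conclusions hold, and $W_Y$ is
the limit of the sets $W_i$. By (\ref{translate}), Theorem~\ref{seq} applies
to $U=Y\setminus W_Y$ and gives the embedding for large $i$. If the $W_i$
are empty and the diameters are at most $D/2$, then $V=Y$ is a closed
$n$-manifold, so the embedding is onto. This is a contradiction.
\qed

\section{Ball Packing}\label{packing}

In this section we prove Theorem~\ref{counter}. We shorten one closed
geodesic of a large hyperbolic manifold while barely changing its curvature.

Slowly varying warping functions go back to Gromov and Thurston \cite{GT}.
Hamenst\"adt and J\"ackel \cite{HJ} used a slow deformation inside a Margulis
tube to get pinched metrics far from the hyperbolic one. Their examples have
small injectivity radius. Here we need the injectivity radius to be comparable
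to the diameter.

Let $X_0$ be a closed hyperbolic $n$-manifold given by a principal congruence
subgroup for the form $x_1^2+\dots+x_n^2-\sqrt2\,x_0^2$. It has a sequence of
regular principal congruence covers $X_i$, with volumes tending to infinity,
whose systoles satisfy $\operatorname{sys}X_i\ge c\log\operatorname{vol}X_i$
(\cite[3.C.6]{Gr}, \cite[Theorem 6.1]{Mu}). Their first nonzero Laplace
eigenvalues are bounded away from $0$, by Burger and Sarnak \cite{BS}. For
covers of a fixed closed manifold, this implies
$\operatorname{diam}X_i\le C\log\operatorname{vol}X_i$, by Brooks
\cite[Theorem 1]{Br}. Thus
\begin{equation}\label{covers}
\operatorname{sys}X_i\to\infty,\qquad
\operatorname{diam}X_i\le C\operatorname{sys}X_i .
\end{equation}

\noindent{\bf Proof of Theorem~\ref{counter}:}
Let $(X,g_0)=X_i$ with $i$ large, and now define $L$ by
$\operatorname{sys}X=200L$. Let $\gamma$ be a shortest closed geodesic and
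$z$ a point on it. The orbit of $z$ under the deck group is uniformly
separated and has $\operatorname{vol}X/\operatorname{vol}X_0\ge ce^{100(n-1)L}$
points. At most $CLe^{2(n-1)L}$ of them lie within $2L$ of $\gamma$. So some
deck translate $\gamma'$ of $\gamma$ misses $B_z(2L)$.

In Fermi coordinates along $\gamma$ centered at $z$, we have
$g_0=g_{\mathbb H^{n-1}}+\cosh^2r\,dt^2$, where $r$ is the distance to the
axis. Fix a smooth $\chi:\mathbb R\to[0,1]$ which is supported in $(-1,1)$
and equals $1$ on $[-1/2,1/2]$. Inside $B_z(2L)$ replace $g_0$ by
\[
g=g_{\mathbb H^{n-1}}+w^2dt^2,\qquad
w=\big(1-\tfrac12\chi(r/L)\chi(t/L)\big)\cosh r .
\]
The slices of constant $t$ are totally geodesic and hyperbolic. By the
Codazzi equation, the only other components of the curvature tensor are
given by $-w^{-1}\operatorname{Hess}w$, with the Hessian taken in the slice.
Since $\chi(r/L)$ is constant for $r\le L/2$, this equals
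$-g_{\mathbb H^{n-1}}+O(1/L)$. So all sectional curvatures of $g$ are
$-1+O(1/L)$. Also $g_0/4\le g\le g_0$.

Put $M=(X,L^{-2}g)$. By (\ref{covers}), $\operatorname{diam}M<D/2$ for some
$D$ independent of $i$. Loops in $M$ shorter than $100$ are contractible, so
hinges with legs at most $2$ may be measured in the universal cover. By the
Rauch and Toponogov comparison theorems, their third sides lie between
$F_{-(L-C)^2}$ and $F_{-(L+C)^2}$. By (\ref{modeltree}), both equal
$F_{-L^2}+O(1/L)$. So $M$ is locally $(C/L,2)$-almost isotropic off the
empty set, with $F_p=F_{-L^2}$.

In $M$ the loop $\gamma$ has length at most $199.5$. The loop $\gamma'$ is
still a closed geodesic, of length $200$. Since the curvature is negative, it
is shortest in its free homotopy class.

Let $\delta=10^{-5}$, and suppose $d_{GH}(M,B_y(D))<\delta$ with $Y$ as in
the statement. Then $B_y(D)$ has diameter less than $D$, so it is all of $Y$,
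and $W_Y$ has at most one point. Thus $Y$ is a closed space form or a one
point union of closed space forms. Its loops of length at most $1$ are
contractible.

We compare fundamental groups by the usual chain argument (cf.\ \cite{SW}).
Take a correspondence between $M$ and $Y$ which changes distances by less
than $2\delta$. Cut a loop in either space into arcs of length at most $1/10$,
pass to corresponding points, and join these by segments. Loops of length at
most $1$ are contractible in both spaces. So this construction respects
homotopies and gives mutually inverse isomorphisms between $\pi_1M$ and
$\pi_1Y$. It takes a loop of length $l\ge1$ to one of length at most
$l+2\delta(10l+1)\le(1+22\delta)l$.

The group $\pi_1X$ is not a nontrivial free product, so exactly one of the
space forms, $Y'$, fails to be simply connected. Collapsing the others is a
$1$-Lipschitz retraction onto $Y'$ which is an isomorphism on $\pi_1$. Since
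$\pi_1X$ is not virtually abelian, $Y'$ has negative curvature. As $n\ge3$,
Mostow rigidity \cite{Mo} says that the isomorphism $\pi_1X\to\pi_1Y'$ is
induced by a homothety from $(X,g_0)$ to $Y'$. The classes of $\gamma$ and
$\gamma'$ therefore have the same minimal length $l$ in $Y$. But then
\[
200\le(1+22\delta)\,l\le(1+22\delta)^2\cdot199.5<200 .
\]
\qed

\begin{thebibliography}{BGP}

\bibitem[Br]{Br} R. Brooks, Some remarks on volume and diameter of
Riemannian manifolds, J. Differential Geom. 27 (1988).

\bibitem[BGP]{BGP} Yu. Burago, M. Gromov and G. Perelman, A. D. Alexandrov
spaces with curvature bounded below, Russian Math. Surveys 47 (1992).

\bibitem[BS]{BS} M. Burger and P. Sarnak, Ramanujan duals II, Invent. Math.
106 (1991).

\bibitem[Ch]{Ch} J. Cheeger, Finiteness theorems for Riemannian manifolds,
Amer. J. Math. 92 (1970).

\bibitem[Cur]{Cur} R. Currier, Spheres with locally pinched metrics, Proc.
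Amer. Math. Soc. 106 (1989).

\bibitem[DT]{DT} C. De Lellis and P. Topping, Almost-Schur lemma, Calc. Var.
Partial Differential Equations 43 (2012).

\bibitem[EO]{EO} P. Eberlein and B. O'Neill, Visibility manifolds, Pacific
J. Math. 46 (1973).

\bibitem[Grib]{Grib} I. V. Gribkov, The incorrectness of Schur's theorem,
Soviet Math. Dokl. 21 (1980).

\bibitem[Gr]{Gr} M. Gromov, Systoles and intersystolic inequalities, Actes
de la Table Ronde de G\'eom\'etrie Diff\'erentielle, Soc. Math. France, 1996.

\bibitem[GT]{GT} M. Gromov and W. Thurston, Pinching constants for
hyperbolic manifolds, Invent. Math. 89 (1987).

\bibitem[HJ]{HJ} U. Hamenst\"adt and F. J\"ackel, Stability of Einstein
metrics and effective hyperbolization in large Hempel distance,
arXiv:2206.10438.

\bibitem[Hy]{Hy} D. H. Hyers, On the stability of the linear functional
equation, Proc. Nat. Acad. Sci. USA 27 (1941).

\bibitem[Mo]{Mo} G. D. Mostow, Strong Rigidity of Locally Symmetric Spaces,
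Ann. of Math. Studies 78, Princeton, 1973.

\bibitem[Mu]{Mu} P. G. P. Murillo, Systole of congruence coverings of
arithmetic hyperbolic manifolds, arXiv:1610.03870.

\bibitem[Nik]{Nik} I. G. Nikolaev, Stability problems in a theorem of
F. Schur, Comment. Math. Helv. 70 (1995).

\bibitem[Sor]{Sor} C. Sormani, Friedmann cosmology and almost isotropy,
Geom. Funct. Anal. 14 (2004), arXiv:math/0302244.

\bibitem[SW]{SW} C. Sormani and G. Wei, Hausdorff convergence and universal
covers, Trans. Amer. Math. Soc. 353 (2001).

\end{thebibliography}
\end{document}
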